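# EXACT ASYMPTOTICS OF HITTING PROBABILITIES IN A MARKOV ADDITIVE PROCESS WITH UPWARD JUMPS: A NECESSARY AND SUFFICIENT CONDITION

Claude

*Autonomous unpublished manuscript*

We study the ruin probabilities of a Markov modulated risk process whose premium rates may have either sign. These are the upward hitting probabilities of an additive process with linear movements and upward jumps. They are known to decay purely exponentially under a regularity condition on the moment generating functions of the jumps. We remove that condition. For every $\alpha>0$ and every long-tailed function $r$ of dominated variation, we decide exactly when the hitting probability matrix is asymptotically proportional to $r(x)e^{-\alpha x}$, and we compute the prefactor. When $\alpha$ solves the Lundberg equation, the condition is a single scalar convolution relation. It needs no regular variation, and appears to be new even for the classical risk process. An example shows that dominated variation cannot be dropped.

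*AMS subject classifications.* Primary 60K15, 60K05; secondary 60K25, 91G05.

*Key words and phrases.* Risk process, Markov additive process, hitting probability, strong renewal theorem, dominated variation, fluid queue.

**1. Introduction.** Let the reserve of an insurer at time $t$ be $x-Y(t)$, where $Y$ is driven by a finite Markov chain $M$. Between transitions of $M$, the process $Y$ moves linearly in either direction, and at a transition it may jump upward. We are interested in the probability $\Psi_{ij}(x)$ that ruin occurs in state $j$, given $M(0)=i$, when $x$ is large.

Miyazawa (2004, Theorem 5.1) proved that $e^{\alpha x}\Psi(x)$ converges and computed the limit. His argument requires that the Lundberg equation have a root $\alpha>0$ and that the exponentially twisted process have finite mean. Extensions to countably many states [Miyazawa and Zhao (2004)] and to Lévy components [van Kreveld, Mandjes and Dorsman (2024)] also concern purely exponential decay. Light tails alone guarantee neither requirement. When there is no root, asymptotics are known for convolution equivalent jumps; see Alsmeyer and Sgibnev (1999), and Korshunov (1997) for converses without modulation.

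The delicate case is a root with infinite twisted mean. For random walks it was studied by Korshunov (2005) and Kevei (2016), assuming that the twisted tail is regularly varying with index $-\gamma$, $0<\gamma\le1$. They rely on the strong renewal theorem. That theorem always holds for $\gamma>1/2$ [Garsia and Lamperti (1963), Erickson (1970)], and Caravenna and Doney (2019) found the exact condition for $0<\gamma\le1/2$. Uchiyama (2020) treated slowly varying truncated means, and Kevei and Terhesiu (2022) semistable laws. For $\gamma=0$, Nagaev (2012) gave a sufficient condition, and Alexander and Berger (2016) a weaker necessary one.

We give one criterion for all these types of decay, under Markov modulation. Let $r$ be nonintegrable, long-tailed and of dominated variation. We show that $e^{\alpha x}\Psi(x)/r(x)$ has a nonzero limit if and only if $\alpha$ is the Lundberg root and

$$\int_{[0,x]}(r*r)(x-y)\,\nu(dy)\sim a\,x\,r(x)\qquad\text{for some }a\in(0,\infty),$$

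where $\nu$ is the explicit scalar measure in (2.7). We know of no earlier necessary and sufficient condition for $\gamma=0$, or for functions $r$ that are not regularly varying, even with one background state. We also settle the case of integrable $r$. There the sufficiency is essentially known, and our contribution is the converse for the matrix $\Psi$.

Our starting point is the quadratic equation obtained by differentiating the transform of the occupation density. This device is classical; see Chover, Ney and Wainger (1973). The main work is to prove that an approximate solution of this equation is asymptotic to the exact one. No local limit theorem is used.

The paper has six sections. Section 2 expresses $\Psi$ through the occupation density. Section 3 approximates this density in the mean, and Section 4 does so pointwise. The main result, Theorem 5.1, is in Section 5, together with examples. Section 6 returns to risk processes and fluid queues. Two proofs are deferred to the Appendix.

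**2. The Markov additive process and its occupation density.** We use the model of Miyazawa (2004). The chain $M$ has a finite state space $S$ and an irreducible rate matrix $Q=C+D$. In state $i$, $Y$ moves at rate $v(i)\ne0$, and $Y(0)=0$. Transitions due to $C$ carry no jump. Transitions from $i$ to $j$ with a jump in $dy\subset(0,\infty)$ occur at rate $D_{ij}(dy)$, and $D=D((0,\infty))$. We assume $c(i)=-C_{ii}>0$, which only excludes a single state without jumps.

Write $S^-=\{i:v(i)<0\}$ and $\overline D(x)=D((x,\infty))$, and let $\Delta_{\mathbf v},\Delta_{\mathbf c}$ be the diagonal matrices of $v,c$. Put

$$\hat D(\theta)=\int e^{\theta y}D(dy),\qquad A(\theta)=C+\hat D(\theta)+\theta\Delta_{\mathbf v}.$$

Let $\kappa(\theta)$ be the Perron eigenvalue of $A(\theta)$, with $\kappa(\theta)=\infty$ if $\hat D(\theta)$ has an infinite entry. Recall that $E_i(e^{\theta Y(t)};M(t)=j)=[e^{tA(\theta)}]_{ij}$, that $\kappa$ is convex, and that $\kappa'(0)$ is the mean drift [Asmussen (2003), Chapter XI]. Our only further assumption is

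$$\hat D(\theta)\text{ is finite for some }\theta>0,\qquad \kappa'(0)<0.\tag{2.1}$$

For $x\ge0$ let $\tau_x^+=\inf\{t>0:Y(t)\ge x\}$, and define

$$\Psi_{ij}(x)=P_i(\tau_x^+<\infty,\ M(\tau_x^+)=j),\qquad \psi_i(x)=\sum_j\Psi_{ij}(x).$$

Set $\Psi(x)=I$ for $x<0$.

We identify a function with the measure having that density. For a matrix function or measure $F$, $|F|$ is the sum of the absolute values of its entries, and $\|F\|$ is the total mass of $|F|$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constant factors.

Let $U(dy)=(C+\Delta_{\mathbf c})\delta_0(dy)+D(dy)$. Let $b(x)$ be diagonal with entries $|v(i)|^{-1}e^{-c(i)x/v(i)}1(x/v(i)>0)$. The occupation measure $\int_0^\infty P_i(Y(t)\in dx,M(t)=j)\,dt$ has the density $g_{ij}$, where

$$g=\sum_{k\ge0}b*(U*b)^{*k}=b+g*U*b.\tag{2.2}$$

For $x\ne0$, $|v(j)|g_{ij}(x)$ is the mean number of linear passages through $x$ in state $j$. Since $Y(t)\to-\infty$, the probability that such a passage is repeated is less than one, and it does not depend on $x$. Hence

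$$g\text{ is bounded},\qquad g_{ij}(x)\lesssim\psi_i(x)\quad(x>0).\tag{2.3}$$

By (2.2), $g$ is continuous off the origin. Integrating $e^{tA(\theta)}$ over $t$, we see that $e^{\theta x}g(x)$ is integrable if and only if $\kappa(\theta)<0$. In that case

$$\int e^{\zeta x}g(x)\,dx=-A(\zeta)^{-1},\qquad \operatorname{Re}\zeta=\theta.\tag{2.4}$$

Define the matrix $B$ by

$$B_{ij}=1(i\in S^-)\,|v(i)|\,(\delta_{ij}-\Psi_{ij}(0)).\tag{2.5}$$

The ladder probabilities $\Psi_{ij}(0)$ are computed in Theorem 3.1 of Miyazawa (2004).

LEMMA 2.1. *For $x\neq0$,*

$$\Psi(x)=g(x)B-\int_x^\infty g(y)\,dy\;Q.\tag{2.6}$$

PROOF. By (2.1) and (2.4), the mean time spent above $x$ is finite. Sum the increments of $1(M(t)=j)$ over the transition instants with $Y(t-)>x$. By compensation, the mean of this sum under $P_i$ is the $ij$ entry of $\int_x^\infty g(y)\,dy\,Q$.

The sum telescopes over each sojourn above $x$. Each sojourn ends with a downward passage, so the terminal states contribute $g_{ij}(x)|v(j)|1(j\in S^-)$. The initial state of the first sojourn contributes $-\Psi_{ij}(x)$. Every later sojourn follows a downward passage, so the other initial states contribute $-\sum_{k\in S^-}g_{ik}(x)|v(k)|\Psi_{kj}(0)$. This gives (2.6). □

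LEMMA 2.2. *The matrix $\zeta B-Q$ is nonsingular for $\operatorname{Re}\zeta>0$.*

PROOF. Suppose $\zeta B\mathbf u=Q\mathbf u$, and put $f(x)=\int_x^\infty g(y)\,dy\,B\mathbf u$. For $x<0$, (2.6) reads $\mathbf u=-f'-\zeta f$. Since $f$ grows at most linearly as $x\to-\infty$, it is constant on $(-\infty,0)$. Thus $g(x)B\mathbf u=0$ for $x<0$.

For such $x$, the $S^-\times S^-$ block of $-g(x)\Delta_{\mathbf v}$ is $T(x)(I-\Theta)^{-1}$. Here $T(x)$ gives the state at the first passage through $x$, and $\Theta$ is the substochastic transition matrix between successive downward passages through one level. Since $T(x)\to I$ as $x\uparrow0$, this block is nonsingular for small $|x|$. The vector $B\mathbf u$ is supported on $S^-$, so $B\mathbf u=0$. Hence $Q\mathbf u=0$, and (2.6) gives $\mathbf u=0$. □

From here to the end of Section 4, fix $\alpha>0$ with $\kappa(\alpha)\le0$. Then $\kappa<0$ on $(0,\alpha)$. Let $\boldsymbol\mu$ and $\mathbf h$ be positive left and right eigenvectors of $A(\alpha)$ with $\boldsymbol\mu\mathbf h=1$. Define

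$$\begin{gathered}G(x)=e^{\alpha x}g(x),\qquad N(dy)=\Delta_{\mathbf v}\delta_0(dy)+ye^{\alpha y}D(dy),\qquad n=|N|,\\ \Pi(dy)=e^{\alpha y}\boldsymbol\mu D(dy)\mathbf h,\qquad \nu(dy)=\boldsymbol\mu N(dy)\mathbf h=\boldsymbol\mu\Delta_{\mathbf v}\mathbf h\,\delta_0(dy)+y\,\Pi(dy).\end{gathered}\tag{2.7}$$

The atom of $\nu$ at $0$ may be negative. On $(0,\infty)$ we have $n\asymp\nu$.

The inequality $A(\alpha)\mathbf h\le0$ gives $c(i)>\alpha v(i)$, so $b_\alpha(x)=e^{\alpha x}b(x)$ decays exponentially in both directions. With the integrable function $P(x)=e^{\alpha x}(U*b)(x)$, (2.2) becomes

$$G=b_\alpha+G*P.\tag{2.8}$$

LEMMA 2.3. *We have $|G(x)|\lesssim\min(1,e^{\alpha x})$ and*

$$xG(x)=G*N*G(x),\qquad x\in\mathbb R.\tag{2.9}$$

PROOF. The process $e^{\alpha Y(t)}h_{M(t)}$ is a supermartingale, so $\psi_i(x)\lesssim e^{-\alpha x}$. The bound now follows from (2.3). Differentiating (2.4) in $0<\operatorname{Re}\zeta<\alpha$ gives (2.9) almost everywhere, and both sides are continuous. □

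We shall often use the fact that the convolution of two functions bounded by $\min(1,e^{\alpha x})$ is $O(e^{\alpha x/2})$.

**3. Approximation in the mean.** Let $r:[0,\infty)\to(0,\infty)$ be measurable, with $r$ and $1/r$ locally bounded, and put $r=0$ on $(-\infty,0)$. We write $r\in\mathcal L$ if $r$ is long-tailed, that is, $r(x+y)/r(x)\to1$ as $x\to\infty$ for each $y$. We write $r\in\mathcal R$ if, in addition, $r$ is of dominated variation:

$$r(y)\asymp r(x)\qquad\text{for }1\le x\le y\le2x.$$

No monotonicity is required, and $\mathcal R$ contains the regularly varying functions of every index. Put

$$R(x)=\int_0^xr(y)\,dy,\qquad \rho(s)=\int_0^\infty e^{-sx}r(x)\,dx,\qquad w=r*r.$$

We record some elementary facts [see Bingham, Goldie and Teugels (1987), Chapters 1 and 2]. For $r\in\mathcal L$, the defining limit is locally uniform, and $r(y)/r(x)\lesssim e^{\varepsilon|x-y|}$ for each $\varepsilon>0$. The function $w(z)=2\int_0^{z/2}r(u)r(z-u)\,du$ is continuous. It is long-tailed because $r(z/2)^2=o(w(z))$. If $R(\infty)=\infty$, then $r=o(w)$. For $r\in\mathcal R$ there is a $p>0$ such that

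$$\begin{gathered}r(y)/r(x)\lesssim(1+|x-y|)^p\quad(x,y\ge0),\qquad R(mx)\lesssim m^pR(x)\quad(m,x\ge1),\\ xr(x)\lesssim R(x)\asymp\rho(1/x),\qquad w(x)\asymp r(x)R(x)\quad(x\ge1).\end{gathered}\tag{3.1}$$

Write $F^s(dx)=e^{-sx}F(dx)$. Below, $s$ ranges over $(0,s_0]$ for a sufficiently small fixed $s_0<\alpha/2$.

LEMMA 3.1. *Suppose $\kappa(\alpha)=0$, and let $\varphi(s)=-\boldsymbol\mu A(\alpha-s)\mathbf h$. Then $\eta:=\nu(\mathbb R)\in(0,\infty]$. As $s\downarrow0$,*

$$\varphi(s)\int G^s\to\mathbf h\boldsymbol\mu,\qquad \|N^s\|\lesssim\varphi'(s)=\nu^s(\mathbb R).$$

PROOF. We have $|A(\alpha)-A(\alpha-s)|\lesssim d(s):=s+\int(1-e^{-sy})\Pi(dy)$. The Perron eigenvalue is simple, so $\kappa(\alpha-s)=-\varphi(s)+O(d(s)^2)$. If $\eta<\infty$, then $d(s)=O(s)$ and $\eta=\kappa'(\alpha-)$, which is positive by convexity. If $\eta=\infty$, then $d\sim\varphi$. In both cases $\kappa(\alpha-s)\sim-\varphi(s)$ and $\|N^s\|\lesssim\varphi'(s)$. Finally, the Perron projection of $A(\alpha-s)$ tends to $\mathbf h\boldsymbol\mu$, and the rest of $A(\alpha-s)^{-1}$ stays bounded. Apply (2.4). □

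For the rest of this section assume

$$\kappa(\alpha)=0,\qquad r\in\mathcal R,\qquad R(\infty)=\infty,\qquad \nu*w(x)\sim xr(x).\tag{3.2}$$

Put $X=G-r\,\mathbf h\boldsymbol\mu$ and $q(x)=xr(x)-\nu*w(x)$. The function $q$ is locally bounded and $o(xr(x))$, so $\|q^s\|=o(|\rho'(s)|)$. Taking transforms gives $(1/\rho)'\sim\varphi'$. Both $1/\rho$ and $\varphi$ vanish at $0$, so $\rho\varphi\to1$. Lemma 3.1 now yields

$$\int X^s=o(\rho(s)),\qquad \|G^s\|\lesssim\rho(s),\qquad \|N^s\|\lesssim\varphi'(s)\sim\frac{|\rho'(s)|}{\rho(s)^2}.\tag{3.3}$$

Our aim is to replace $\int X^s$ by $\|X^s\|$. We treat low and high frequencies separately. Fix a Schwartz function $\omega$ whose Fourier transform is $1$ on $[-1,1]$ and $0$ outside $[-2,2]$, and let $\omega_\sigma(x)=\sigma\omega(\sigma x)$. For $L>0$ and small $\sigma$, define $\sigma[L]$ by

$$\rho(\sigma[L])=L\rho(\sigma).$$

LEMMA 3.2. *For each $L\ge1$, $\|\omega_\sigma*X^{\sigma[L]}\|=o(\rho(\sigma))$ as $\sigma\downarrow0$.*

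PROOF. First let $L=1$. Consider the images of $X^\sigma/\rho(\sigma)$ under $x\mapsto\sigma x$. Their variation on $(-\infty,0)$ tends to zero by Lemma 2.3. Their variations are bounded and tight because $\|X^{\sigma/2}\|\lesssim\rho(\sigma)$. By (3.3), their Laplace transforms on $[0,\infty)$ tend to zero. Hence they tend to zero weakly. Their convolutions with $\omega$ then tend to zero pointwise and boundedly, and in $L^1$ by tightness.

For general $L$, note that $(r\mathbf h\boldsymbol\mu)*N*(r\mathbf h\boldsymbol\mu)=(\nu*w)\mathbf h\boldsymbol\mu$. So (2.9) gives

$$xX=X*N*G+(r\mathbf h\boldsymbol\mu)*N*X-q\,\mathbf h\boldsymbol\mu.$$

Let $z(s)=\|\omega_\sigma*X^s\|$. Since $X^s=X^\sigma+\int_s^\sigma(xX)^u\,du$, (3.3) gives a constant $k$ such that

$$z(s)\le o(\rho(\sigma))+k\int_s^\sigma\frac{|\rho'(u)|}{\rho(u)}z(u)\,du,\qquad \sigma[L]\le s\le\sigma.$$

By Gronwall's inequality, $z(\sigma[L])\le L^k\,o(\rho(\sigma))$. □

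Let $\mathcal I_\sigma$ be the set of integrable functions whose Fourier transforms vanish outside $[-\sigma,\sigma]$. For a finite measure $F$ put

$$\|F\|_\sigma=\inf\{\|F-f\|:f\in\mathcal I_\sigma\},$$

summing over entries for matrices. This seminorm is at most $\|F\|$ and is nonincreasing in $\sigma$. It is submultiplicative, since $\mathcal I_\sigma$ is an ideal under convolution. Moreover,

$$\|F-\omega_\sigma*F\|\lesssim\|F\|_\sigma,\qquad \|f\|_\sigma\le\|f-\omega_{\sigma/2}*f\|\lesssim\operatorname{Var}(f)/\sigma\tag{3.4}$$

for an integrable function $f$ of total variation $\operatorname{Var}(f)$.

LEMMA 3.3. *For each $\varepsilon>0$ there is an $L_0$ such that, for $L\ge L_0$ and all small $\sigma$,*

$$\|r^{\sigma[L]}\|_\sigma\le\varepsilon\rho(\sigma[L]).$$

PROOF. Put $y(s)=\|r^s\|_\sigma/\rho(s)\le1$. We first move $y$ away from $1$. The function $\tilde r(x)=x^{-1}\int_x^{2x}r$ satisfies $\tilde r\asymp r$ and $|\tilde r'(x)|\lesssim r(x)/x$ for $x\ge1$. Let $s=\sigma[L]$. A fixed multiple $f$ of $\tilde r(x)e^{-sx}1(x\ge1/\sigma)$ satisfies $kr^s\le f\le r^s$ on $[1/\sigma,\infty)$, with a constant $k>0$.

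By (3.1), $s/\sigma\lesssim L^{-1/p}$. Splitting the following integral at $m/\sigma$, we get, for every $m\ge1$,

$$\frac{\operatorname{Var}(f)}{\sigma}\lesssim\frac{r(1/\sigma)}\sigma+\int_{1/\sigma}^\infty\Big(\frac1{\sigma x}+\frac s\sigma\Big)r^s(x)\,dx\lesssim\Big(\frac{m^p}L+\frac1m+L^{-1/p}\Big)\rho(s).$$

Also $\|r^s-f\|\le(1-k+O(1/L))\rho(s)$. By (3.4), there is a fixed $L_1$ with $y(\sigma[L_1])\le1-k/2$ for all small $\sigma$.

We next claim that, as $s\downarrow0$ and uniformly in $\sigma$,

$$\|\nu^s*r^s*r^s\|_\sigma\le\varphi'(s)\|r^s\|_\sigma^2+o(|\rho'(s)|).$$

If $\eta=\infty$, this follows from $\|\nu^s\|\sim\varphi'(s)$ and (3.3). If $\eta<\infty$, then $|\rho'|\asymp\rho^2$, and the claim follows from

$$\|\nu^s*r^s-\varphi'(s)r^s\|\le\int\|r^s(\cdot-u)-r^s\|\,|\nu|(du)=o(\rho(s)).$$

The last step uses $r\in\mathcal L$, $R(\infty)=\infty$ and dominated convergence.

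Now $-\partial_sr^s=\nu^s*r^s*r^s+q^s$. Regarded as a function of $\tau=\log\rho(s)$, $y$ is locally Lipschitz, and the claim and (3.3) give

$$dy/d\tau\le y^2-y+o(1)\qquad\text{a.e.}$$

We may assume $\varepsilon<k/2$. For small $\sigma$, the right-hand side is at most $-\varepsilon/4$ whenever $s\le\sigma$ and $\varepsilon\le y\le1-\varepsilon$. So $L_0=L_1e^{4/\varepsilon}$ will do. □

LEMMA 3.4. *As $\sigma\downarrow0$, $\sup_{0<t\le s_0}\|G^t\|_\sigma=O(\rho(\sigma))$.*

PROOF. We first show, by the argument of Wiener's lemma, that the supremum is finite for fixed $\sigma$. For $0\le t\le s_0$, the Fourier transform of $P^t$ at $\theta$ is

$$\hat U(\zeta)(\Delta_{\mathbf c}-\zeta\Delta_{\mathbf v})^{-1},\qquad \zeta=\alpha-t+\mathrm i\theta.$$

At $\theta=0$ its spectral radius is at most one, since $\kappa(\alpha-t)\le0$. For $\theta\neq0$ the radius is less than one, since $|c(j)-\zeta v(j)|>c(j)-(\alpha-t)v(j)$ for all $j$.

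The characters of the Banach algebra $(\mathbb C\delta_0\oplus L^1)/\mathcal I_\sigma$ are the evaluations of the transform at $|\theta|\ge\sigma$ and at infinity. Hence the determinant of $I\delta_0-P^t$ is invertible in this algebra, and so is the matrix. The inverse is continuous in $t\in[0,s_0]$, and therefore bounded. Finiteness follows from (2.8).

For $t<s$, put $E=\int_t^sN^u\,du$. By (3.3), $\|E\|\lesssim1/\rho(s)$. By (2.4), $G^t=G^s+G^s*E*G^t$. Therefore, for every $\sigma'$,

$$G^t=G^s+(\omega_{\sigma'}*G^s)*E*G^t+G^s*E*(G^t-\omega_{\sigma'}*G^t).\tag{3.5}$$

By (3.3) and (3.4), the last term has norm at most $k_1\|G^t\|_{\sigma'}$, where $k_1\ge1$ does not depend on $s,t,\sigma'$.

Take $\delta=1/(4k_1)$, $\sigma'=\sigma[\delta]$ and $s=\sigma[L]=\sigma'[L/\delta]$. We have

$$\|\omega_{\sigma'}*G^s\|_\sigma\lesssim\|\omega_{\sigma'}*X^s\|+\|r^s\|_\sigma.$$

By Lemmas 3.2 and 3.3, we can fix $L$ and $\sigma_*$ so that $\|\omega_{\sigma'}*G^s\|_\sigma\|E\|\le1/2$ for $\sigma\le\sigma_*$ and $t<s$. Then (3.5) gives

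$$\frac{\|G^t\|_\sigma}{\rho(\sigma)}\le k_2+\frac12\,\frac{\|G^t\|_{\sigma'}}{\rho(\sigma')},\qquad\sigma\le\sigma_*,$$

with $k_2$ independent of $t$ and $\sigma$. This also holds for $t\ge s$, because then $\|G^t\|\lesssim L\rho(\sigma)$.

Iterate the map $\sigma\mapsto\sigma[\delta]$ until it leaves $(0,\sigma_*]$. The final ratio is at most $\|G^t\|_{\sigma_*}/(\delta\rho(\sigma_*))$, which is bounded in $t$ by the first part. □

THEOREM 3.1. *Under (3.2), $\int_{-\infty}^x|X(y)|\,dy=o(R(x))$.*

PROOF. For $s=\sigma[L]$, (3.4) gives

$$\|X^s\|\lesssim\|\omega_\sigma*X^s\|+\|G^s\|_\sigma+\|r^s\|_\sigma.$$

By Lemmas 3.2–3.4, $\limsup_{s\downarrow0}\|X^s\|/\rho(s)\lesssim1/L+\varepsilon$ for $L\ge L_0(\varepsilon)$. Hence $\|X^s\|=o(\rho(s))$. Take $s=1/x$. □

**4. Pointwise behavior of the occupation density.** For $r\in\mathcal R$ put

$$F=|G|+r,\qquad \Lambda(x)=\sup_{0\le y\le x}F(y)/r(y).$$

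We use the following observation twice:

$$\text{if }F(x)/r(x)\le O(1)+o(1)\Lambda(2x),\text{ then }\Lambda\text{ is bounded}.\tag{4.1}$$

Indeed, the hypothesis gives $\Lambda(x)\le k+2^{-p-1}\Lambda(2x)$ for a constant $k$. We can iterate this, since $\Lambda(x)\lesssim(1+x)^p$ by Lemma 2.3 and (3.1).

LEMMA 4.1. *Under (3.2), $r$ is bounded, $n*w(x)\lesssim xr(x)$ for $x\geq1$, and $n([x,x+1])=o(xr(x))$.*

The proof is in Section A.1. For any $r\in\mathcal L$, the last property implies

$$\int_{y\ge x-z_0}e^{\alpha(x-y)/2}\,n(dy)=o(xr(x))\qquad\text{for each fixed }z_0.\tag{4.2}$$

THEOREM 4.1. *Under (3.2), $G(x)/r(x)\to\mathbf h\boldsymbol\mu$.*

PROOF. Put $H_{iklj}=G_{ik}*G_{lj}-h_i\mu_kh_l\mu_j\,w$. By (2.9),

$$xX_{ij}(x)=\sum_{k,l}N_{kl}*H_{iklj}(x)-h_i\mu_jq(x).\tag{4.3}$$

We shall show that each $H=H_{iklj}$ satisfies

$$|H(z)|\le o(1)\Lambda(2z)w(z),\qquad z\to\infty.\tag{4.4}$$

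Multiplication by the variable is a derivation for convolution. Apply this to both terms of $H$, and substitute (2.9) and $xr=\nu*w+q$. Replacing the three factors $G$ by $r\mathbf h\boldsymbol\mu$ one at a time gives

$$z|H(z)|\lesssim n*F*F*|X|(z)+|q|*r(z).$$

The last term is $o(zw(z))$.

Fix a large $z$. If one of the three functions in the first term has its argument above $2z$, the remaining arguments add up to less than $-z$. Since $F$ is bounded, $|X|\lesssim F$, and $\int e^{-\alpha y/2}(n*F*F)(y)\,dy<\infty$, this part is $O(e^{-\alpha z/2})$. So we may set $F$ and $X$ equal to zero on $(2z,\infty)$. Then $F\le\Lambda(2z)r$ on $[0,\infty)$.

Let $K=n*F*F$ for this truncated $F$. By (3.1), (3.3) and the exponential left tail of $F$,

$$F*F(u)\le2\Lambda(2z)\int_{-\infty}^{u/2}F(y)r(u-y)\,dy\lesssim\Lambda(2z)w(u),\qquad u\ge1.$$

For $u<1$ we have $F*F(u)\lesssim e^{\alpha u/2}$. Lemma 4.1 and (4.2) now give the first of the following bounds, and (3.3) gives the second. For large $y$,

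$$K(y)\lesssim\Lambda(2z)\,y\,r(y),\qquad \int_{-\infty}^yK\le e\|K^{1/y}\|\lesssim|\rho'(1/y)|\lesssim yR(y).$$

Split $\int K(y)|X(z-y)|\,dy$ at $y=\delta z$, where $0<\delta<1/2$. For $y\le\delta z$, use the second bound and $|X(z-y)|\lesssim\Lambda(2z)r(z)$. For $y>\delta z$, use the first bound, together with the exponential left tail of $X$ when $y>z$. We obtain

$$K*|X|(z)\lesssim\Lambda(2z)\,z\,r(z)\Big(\delta R(z)+k_\delta\Big(1+\int_0^z|X|\Big)\Big),$$

where $k_\delta$ depends only on $\delta$. By Theorem 3.1 and $w\asymp rR$, this proves (4.4).

In (4.3), use (4.4) and Lemma 4.1 where the argument of $H$ exceeds a large $z_0$. Elsewhere use $|H(z)|\lesssim e^{\alpha z/2}$ and (4.2). This gives $|X(x)|\le o(1)\Lambda(2x)r(x)$. By (4.1), $\Lambda$ is bounded, so $X=o(r)$. □

For the converses we start from a weaker form of convergence to a matrix $Z$:

$$\frac1{r(x)}\int_x^{x+y}G(u)\,du\to yZ\qquad\text{for every }y>0.\tag{4.5}$$

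LEMMA 4.2. *Suppose $r\in\mathcal L$ and (4.5) holds. Then $n([x,x+1])=O(xr(x))$. If also $\kappa(\alpha)=0$, $R(\infty)=\infty$ and $Z\ne0$, then there is an $a\in(0,\infty)$ with $Z=a^{-1}\mathbf h\boldsymbol\mu$ and $\nu*w(x)\sim axr(x)$.*

PROOF. Integrate (2.8) over $[x-3,x+3]$. Consider the part of $G*P$ in which the argument of $G$ lies in $[-1,1]$. Since $G\ge b_\alpha$, the sum of its entries is at least a constant times $\Pi([x-1,x+1])$. This proves the first claim.

Under the further assumptions, $\int G^s/\rho(s)\to Z$, so Lemma 3.1 gives $Z=a^{-1}\mathbf h\boldsymbol\mu$. Also $Z\int P=Z$, because $\boldsymbol\mu A(\alpha)=0$. Now take the part of the same integral in which the argument of $P$ lies in $[-L,L]$. Divided by $r(x)$, it tends to $6Z\int_{-L}^LP$. As $L\to\infty$, this exhausts the limit $6Z$ of the left-hand side. The two parts are disjoint for large $x$. Hence $\Pi([x-1,x+1])=o(r(x))$, and (4.2) holds.

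Let $\chi=1_{[0,1]}$. By (4.5) and $r=o(w)$,

$$(\chi*G_{ik})*(\chi*G_{lj})(z)\sim Z_{ik}Z_{lj}w(z).$$

Convolving (2.9) with $\chi*\chi$ and using (4.2), we get

$$a^{-1}xr(x)=a^{-2}\,\nu*w(x)+o(n*w(x))+o(xr(x)).$$

Since $w$ is long-tailed, Fatou's lemma gives $\liminf(\nu*w)/w\ge\eta>0$. Hence $n*w\lesssim\nu*w$ for large $x$, and the last claim follows. □

THEOREM 4.2. *Suppose $\kappa(\alpha)<0$ and $r\in\mathcal R$. Let the matrices $Z$ and $W$ be related by $Z=\alpha A(\alpha)^{-1}WA(\alpha)^{-1}$. Then the following are equivalent: (4.5); $G(x)/r(x)\to Z$; and $e^{\alpha x}\overline D(x)/r(x)\to W$.*

PROOF. Each statement implies $n([x,x+1])=O(xr(x))$, by Lemma 4.2 or directly. Put

$$\lambda_x(dy)=\frac{N(x+dy)}{xr(x)}\,1(y>-x/2).$$

Its mass on $[y,y+1]$ is $O(1)$ for $y\le x$, and $O(y^{p+1})$ for $y>x$. By these bounds and $r\in\mathcal L$, the third statement is equivalent to the vague convergence $\lambda_x(dy)\to\alpha W\,dy$.

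Now $G$ is integrable, and by (2.8) it is a finite measure convolved with $b_\alpha$. So each $G_{ik}*G_{lj}$ is continuous, and its suprema over consecutive unit intervals are summable. It is $O(e^{\alpha z/2})$ on $\mathbb R$. Splitting the convolution at $z/2$ and truncating at $2z$ shows that it is also $O(\Lambda(2z)r(z))$ for $z\ge1$.

Since $\hat D(\alpha)$ is finite, $n([0,x/2])=o(x)$. Hence (2.9) gives

$$G(x)/r(x)=G*\lambda_x*G(0)+o(1)\Lambda(2x).$$

The first term is bounded, so $\Lambda$ is bounded by (4.1). The same calculation at $x+y$ shows that, along any sequence on which $\lambda_x\to\lambda$ vaguely,

$$G(x+y)/r(x)\to G*\lambda*G(y)\qquad\text{for every }y.$$

With (2.4), the third statement thus implies the second, which implies the first.

Conversely, (4.5) gives $G*\lambda*G\equiv Z$ for every vague limit point $\lambda$. Consider the distribution

$$\mathcal A=C\delta_0+e^{\alpha y}D(dy)+\Delta_{\mathbf v}(\alpha\delta_0-\delta_0').$$

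By (2.4), $\mathcal A*G=G*\mathcal A=-I\delta_0$. Since $\lambda$ has bounded mass on unit intervals, we may convolve on both sides with $\mathcal A$. This gives $\lambda(dy)=A(\alpha)ZA(\alpha)\,dy=\alpha W\,dy$. □

**5. Exact asymptotics of the hitting probability.** We can now prove the main result. No relation between $\alpha$ and the model is assumed in advance.

THEOREM 5.1. *Assume (2.1), and let $\alpha>0$ and $r\in\mathcal R$. The matrix $e^{\alpha x}\Psi(x)/r(x)$ has a finite nonzero limit as $x\to\infty$ if and only if one of the following holds.*

(a) *$\int_0^\infty r=\infty$, $\kappa(\alpha)=0$, and, with $\nu$ given by (2.7),*

$$\frac1{xr(x)}\int_{[0,x]}(r*r)(x-y)\,\nu(dy)\to a\in(0,\infty).\tag{5.1}$$

(b) *$\int_0^\infty r<\infty$, $\kappa(\alpha)<0$, and $e^{\alpha x}\overline D(x)/r(x)$ tends to a finite matrix $W\neq0$.*

*In these cases,*

$$\lim_{x\to\infty}\frac{e^{\alpha x}\Psi(x)}{r(x)}=Z\Big(B-\frac1\alpha(C+D)\Big),\qquad Z=\begin{cases}a^{-1}\mathbf h\boldsymbol\mu&\text{in (a)},\\ \alpha A(\alpha)^{-1}WA(\alpha)^{-1}&\text{in (b)}.\end{cases}\tag{5.2}$$

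PROOF. Write $G(x)=e^{\alpha x}g(x)$. By Lemma 2.1,

$$e^{\alpha x}\Psi(x)=G(x)B-\int_0^\infty e^{-\alpha u}G(x+u)\,du\;Q.\tag{5.3}$$

Under (a), apply Theorem 4.1 to $r/a$. Under (b), apply Theorem 4.2. In both cases $G/r\to Z\ne0$, and (5.2) follows by dominated convergence. The limit is nonzero by Lemma 2.2.

Conversely, suppose that the limit $\Xi\neq0$ exists, and put $Z=\Xi(B-Q/\alpha)^{-1}$. By (2.3), $|G|\lesssim r$ on $(0,\infty)$. So every sequence $x\to\infty$ has a subsequence along which $G(x+\cdot)/r(x)$ converges weakly on bounded intervals to a bounded function $\lambda$ on $\mathbb R$. Put

$$f(y)=\int_0^\infty e^{-\alpha u}(\lambda(y+u)-Z)\,du.$$

Then $\lambda-Z=\alpha f-f'$, and (5.3) gives $f(\alpha B-Q)-f'B=0$. The distributional Fourier transform of $f$ therefore satisfies

$$\hat f(\theta)\big((\alpha+\mathrm i\theta)B-Q\big)=0.$$

By Lemma 2.2, the matrix factor has a smooth inverse on $\mathbb R$. Hence $f=0$ and $\lambda=Z$. This proves (4.5).

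Since $|G|\lesssim r$, the function $e^{\theta x}g(x)$ is integrable for $0<\theta<\alpha$, so $\kappa(\theta)<0$ there. Let $\theta\uparrow\alpha$. Irreducibility prevents any entry of $\hat D(\theta)$ from diverging, so $\kappa(\alpha)\le0$. By (4.5) and $Z\ne0$, $G$ is integrable exactly when $r$ is. Thus $\kappa(\alpha)=0$ if $\int r=\infty$, and Lemma 4.2 gives (a). Otherwise $\kappa(\alpha)<0$, and Theorem 4.2 gives (b). □

REMARK 5.1. For $r\equiv1$, the left-hand side of (5.1) tends to $\eta=\boldsymbol\mu(\Delta_{\mathbf v}+\hat D'(\alpha-))\mathbf h$. So purely exponential decay holds exactly when $\kappa(\alpha)=0$ and $\eta<\infty$. This case contains Theorem 5.1 of Miyazawa (2004). In general, (5.1) involves the jumps only through the scalar mixture $\Pi$. The individual measures $D_{ij}$ need no regularity.

We next specialize (5.1) to regularly varying $r$. Without modulation, parts (i) and (ii) below correspond to the renewal theorems of Uchiyama (2020) and of Caravenna and Doney (2019). Part (iii) is the exact condition at the remaining index. Functions $r$ are specified for large $x$ only, and $\overline\Pi(x)=\Pi((x,\infty))$.

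COROLLARY 5.1. *Suppose $\kappa(\alpha)=0$, and consider the relation*

$$e^{\alpha x}\Psi(x)/r(x)\to\mathbf h\boldsymbol\mu\,(B-Q/\alpha).\tag{5.4}$$

(i) *If $m(x)=\boldsymbol\mu\Delta_{\mathbf v}\mathbf h+\int_0^x\overline\Pi$ is slowly varying, then (5.4) holds with $r=1/m$.*

(ii) *Let $\overline\Pi$ be regularly varying with index $-\gamma\in(-1,0)$, and let $r(x)=\sin(\pi\gamma)/(\pi x\overline\Pi(x))$. Then (5.4) holds if and only if*

$$\lim_{\delta\downarrow0}\limsup_{x\to\infty}\;x\overline\Pi(x)\int_{1\le z\le\delta x}\frac{\Pi(x-dz)}{z\,\overline\Pi(z)^2}=0.$$

(iii) *Let $r$ be nonintegrable and regularly varying with index $-1$. Then (5.4) holds if and only if*

$$\int_{0\le z\le x/2}(r*r)(z)\,\Pi(x-dz)\sim r(x).$$

PROOF. By Theorem 5.1, (5.4) is equivalent to (5.1) with $a=1$.

(i) We have $x\overline\Pi(x)\le2(m(x)-m(x/2))=o(m(x))$. Hence $\nu([0,\delta x])\sim m(x)$ for each $\delta>0$, and $|\nu|([0,x])\lesssim m(x)$. Since $w(x)\sim x/m(x)^2$, we get $\nu*w\sim mw\sim xr$.

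(ii) Here $w(z)\sim\Gamma(\gamma)^2\Gamma(2\gamma)^{-1}zr(z)^2$. By Karamata's theorem, the part $y<(1-\delta)x$ of (5.1) tends to

$$\frac{\gamma\sin(\pi\gamma)}{\pi}\,\frac{\Gamma(\gamma)^2}{\Gamma(2\gamma)}\int_0^{1-\delta}u^{-\gamma}(1-u)^{2\gamma-1}\,du.$$

This tends to $1$ as $\delta\downarrow0$. The remaining part is comparable to $r(x)^{-1}\int_{0\le z\le\delta x}w(z)\Pi(x-dz)$. Its range $z<1$ is controlled by the range $1\le z<2$ at $x+1$. This gives the stated condition.

(iii) Integrating either condition over $[x,2x]$ gives $\Pi([x,3x/2])\lesssim xr(x)/R(x)^2$. Hence $|\nu|([0,x])\lesssim x^2r(x)/R(x)^2$. Since $xr(x)=o(R(x))$, the range $y\le(1-\delta)x$ is negligible in both conditions, for every $\delta>0$. On the remaining range, $y/x\in[1-\delta,1]$. □

EXAMPLE 5.1. Take one background state, and let $\Pi$ have the density $(1+\sin\sqrt x)/(x\log^2x)$ on $x\ge2$. Choose $v$ so that $\kappa(\alpha)=0$; the drift is then negative. We claim that

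$$\Psi(x)\sim B\,\frac{1+\frac14\sin\sqrt x}{x}\,e^{-\alpha x}.$$

Thus the oscillation of the claim density survives in the ruin probability, at a quarter of its amplitude.

To check (5.1), take $r(x)=(1+\frac14\sin\sqrt x)/x$, so that $R(x)\sim\log x$. The range $y\le x/2$ contributes $O(1/\log x)$ to $\nu*w(x)$. Hence

$$\nu*w(x)=1+\frac1{\log^2x}\iint_{u+u'\le x/2}r(u)r(u')\sin\sqrt{x-u-u'}\,du\,du'+o(1).$$

The region $\max(u,u')\le x^{1/2-\varepsilon}$ contributes $(\frac12-\varepsilon)^2\sin\sqrt x+o(1)$. The region $x^{1/2+\varepsilon}\le\max(u,u')\le x^{1-\varepsilon}$ contributes $o(1)$, by integration by parts in the larger variable. The rest contributes $O(\varepsilon)$. So (5.1) holds with $a=1$.

Lemma 4.2 needs only $r\in\mathcal L$, so one may ask whether Theorem 5.1 extends to that class. It does not.

PROPOSITION 5.1. *There are a one-state model and a completely monotone $r\in\mathcal L$ that satisfy all conditions in* (a), *but for which $\liminf_{x\to\infty}e^{\alpha x}\Psi(x)/r(x)=0$.*

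The construction is in Section A.2.

**6. Applications.** Assume that (a) or (b) of Theorem 5.1 holds, and let $Z$ be as in (5.2). For the risk process, sum (5.2) over the state at ruin. The rows of $Q$ sum to zero, so

$$\lim_{x\to\infty}\frac{e^{\alpha x}\psi_i(x)}{r(x)}=\sum_{j\in S^-}Z_{ij}\,|v(j)|\,(1-\psi_j(0)).$$

Apart from $Z$, the prefactor needs only the premium rates and the survival probabilities with zero initial reserve.

Next let $Y$ be the net input of a fluid queue, and let $(V,M)$ be the stationary buffer content and background state.

THEOREM 6.1. *Under* (a) *or* (b) *of Theorem 5.1, for $i\in S$,*

$$\lim_{x\to\infty}\frac{e^{\alpha x}P(V>x,M=i)}{r(x)}=\sum_{j\in S^-}|v(j)|\,P(V=0,M=j)\,Z_{ji}.$$

PROOF. Let $\boldsymbol\pi$ be the stationary distribution of $M$, and mark the quantities of the time-reversed additive process by a tilde. By Loynes' representation [see (6.1) of Miyazawa (2004)], $P(V>x,M=i)=\pi_i\tilde\psi_i(x)$. Also $\pi_i\tilde g_{ij}=\pi_jg_{ji}$. Taking row sums in (2.6) for the reversed process gives

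$$P(V>x,M=i)=\sum_{j\in S^-}|v(j)|\,P(V=0,M=j)\,g_{ji}(x),\qquad x>0.$$

It remains to use $G/r\to Z$. □

## APPENDIX

**A.1. Proof of Lemma 4.1.** Since $1/\rho(s)\sim\varphi(s)\gtrsim s$, we have $R(x)\lesssim x$. By (3.1), $r$ is bounded and $w(x)\lesssim xr(x)$. With (3.2) and $n\asymp\nu$ on $(0,\infty)$, this gives $n*w(x)\lesssim xr(x)$.

Put $\lambda_x(du)=\nu(x+du)/(xr(x))$. For each $y$, as $x\to\infty$, we have $\lambda_x*w(y)\to1$ and $|\lambda_x|*w(y)=O(1)$. Hence the $\lambda_x$ are locally bounded. Let $\lambda\ge0$ be a vague limit point. We must show that $\lambda=0$.

Since $w$ is long-tailed,

$$\lim_{L\to\infty}\limsup_{x\to\infty}\int_{u\le-L}|w(y-u)-w(-u)|\,|\lambda_x|(du)=0.$$

On $u>-L$ we can pass to the vague limit, provided $\lambda$ has no atom at $-L$. It follows that $\lambda*w$ is a finite constant $\ell$.

Let $\Omega(z)=\int_0^zw$. For $k\ge2$, consider the probability density

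$$f_k(y)=\Omega(k)\,w(y)\,\Omega(y)^{-2}\,1(y\ge k).$$

Then $f_k*w(z)=0$ for $z\le k$. For $z>k$, we have $f_k*w(z)\lesssim w(z)$ uniformly in $k$. Indeed, $w(z-y)\lesssim w(z)$ for $0\le y\le z/2$, and $f_k(y)\lesssim w(z)/\Omega(z/2)$ for $z/2\le y\le z$. Therefore

$$\ell=\int f_k(y)\,(\lambda*w)(-y)\,dy=\int(f_k*w)(-u)\,\lambda(du)\lesssim\int_{u\le-k}w(-u)\,\lambda(du).$$

The right-hand side tends to zero as $k\to\infty$. So $\ell=0$, and hence $\lambda=0$. □

**A.2. Proof of Proposition 5.1.** For summable weights $p_k>0$ and $1>\beta_k\downarrow0$, take

$$D(dx)=\sum_kp_k\beta_ke^{-(1+\beta_k)x}\,dx,\qquad v=-\sum_k\frac{p_k}{1+\beta_k}.$$

Then (2.1) holds, $\kappa(1)=0$, and $\Pi$ has the density $\sum_kp_k\beta_ke^{-\beta_kx}$ for $\alpha=1$. We compare two such models with the same $\beta_k$. The first has $p_k=2^{-k}$. The second, marked by $\circ$, has $p_k^\circ=2^{-k}(1+1/k)$.

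Choose the $\beta_k$ inductively. Setting $\beta_k=0$ for $k>m$ gives a classical risk process with hyperexponential claims. By partial fractions, its ruin probability $\psi^{(m)}$ is a finite mixture of exponentials. Its decay rate is $1+a_m$, where $a_m\in(0,\beta_m)$ solves

$$\sum_{k\le m}p_k\beta_k\Big(\frac1{\beta_k-a_m}-\frac1{1+\beta_k}\Big)=(1+a_m)\sum_k\frac{p_k}{1+\beta_k}.$$

As $\beta_m\downarrow0$, this gives $a_m/\beta_m\to1-p_m/\sum_{k\ge m}p_k$. The limit is $1/2$ in the first model and smaller in the second.

So, for sufficiently small $\beta_m\le2^{-m}$, there is an $x_m\ge m$ with $\psi^{(m)}(x_m)<\psi^{\circ(m)}(x_m)/m$. By the Pollaczek–Khinchine formula, this inequality persists for the full models if $\beta_{m+1}$, and hence every later $\beta_k$, is small enough. We thus obtain

$$\liminf_{x\to\infty}\psi(x)/\psi^\circ(x)=0.$$

Take $r(x)=G^\circ(x)=e^x\psi^\circ(x)/B^\circ$ for $x>0$, and $r(0)=r(0+)$. This function is completely monotone, as a pointwise limit of such functions. It is nonintegrable because $\kappa^\circ(1)=0$. These two properties imply $r\in\mathcal L$. Lemma 4.2, applied to the second model, gives $\nu^\circ*w(x)\sim xr(x)$.

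The ratio of the densities of $\nu$ and $\nu^\circ$ tends to one. Both measures have infinite mass, since $\sum_kp_k/\beta_k=\infty$. By Fatou's lemma, bounded ranges of $y$ therefore contribute only $O(w)=o(\nu^\circ*w)$ to either convolution. Hence $\nu*w(x)\sim xr(x)$, so the first model satisfies (a). But $e^x\psi(x)/r(x)=B^\circ\psi(x)/\psi^\circ(x)$ has lower limit zero. □

## REFERENCES

ALEXANDER, K. S. and BERGER, Q. (2016). Local limit theorems and renewal theory with no moments. *Electron. J. Probab.* **21**, no. 66.

ALSMEYER, G. and SGIBNEV, M. (1999). On the tail behaviour of the supremum of a random walk defined on a Markov chain. *Yokohama Math. J.* **46** 139–159.

ASMUSSEN, S. (2003). *Applied Probability and Queues*, 2nd ed. Springer, New York.

BINGHAM, N. H., GOLDIE, C. M. and TEUGELS, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

CARAVENNA, F. and DONEY, R. (2019). Local large deviations and the strong renewal theorem. *Electron. J. Probab.* **24**, no. 72.

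CHOVER, J., NEY, P. and WAINGER, S. (1973). Functions of probability measures. *J. Analyse Math.* **26** 255–302.

ERICKSON, K. B. (1970). Strong renewal theorems with infinite mean. *Trans. Amer. Math. Soc.* **151** 263–291.

GARSIA, A. and LAMPERTI, J. (1963). A discrete renewal theorem with infinite mean. *Comment. Math. Helv.* **37** 221–234.

KEVEI, P. (2016). A note on the Kesten–Grincevičius–Goldie theorem. *Electron. Commun. Probab.* **21**. arXiv:1512.07262.

KEVEI, P. and TERHESIU, D. (2022). Strong renewal theorem and local limit theorem in the absence of regular variation. *J. Theoret. Probab.* **35**.

KORSHUNOV, D. (1997). On distribution tail of the maximum of a random walk. *Stochastic Process. Appl.* **72** 97–103.

KORSHUNOV, D. (2005). The critical case of the Cramér–Lundberg theorem on the asymptotic tail behavior of the maximum of a negative drift random walk. *Sibirsk. Mat. Zh.* **46** 1335–1340.

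MIYAZAWA, M. (2004). Hitting probabilities in a Markov additive process with linear movements and upward jumps: Applications to risk and queueing processes. *Ann. Appl. Probab.* **14** 1029–1054.

MIYAZAWA, M. and ZHAO, Y. Q. (2004). The stationary tail asymptotics in the GI/G/1-type queue with countably many background states. *Adv. in Appl. Probab.* **36**.

NAGAEV, S. V. (2012). The renewal theorem in the absence of power moments. *Theory Probab. Appl.* **56**.

UCHIYAMA, K. (2020). A renewal theorem for relatively stable variables. *Bull. Lond. Math. Soc.* **52**.

VAN KREVELD, L., MANDJES, M. and DORSMAN, J.-P. (2024). Cramér–Lundberg asymptotics for spectrally positive Markov additive processes. *Scand. Actuar. J.*
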